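# A product formula for the fragmentation equation, and a short proof of short-time kernel reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doumic, Escobedo and Tournus proved that the self-similar fragmentation equation has a unique nonnegative measure solution, given by a power series, and that the fragmentation kernel can be recovered from short-time observations with quantitative error bounds. We give a short, self-contained proof of these results, based on a closed formula for the powers of the generator. The proof needs no approximation procedure and no regularity theory for the solution. It also gives stronger conclusions. In particular, an error $q$ in the initial distribution contributes $O(q)$ to the reconstruction error at time $t$, instead of $O(q/t)$.

## 1. Introduction

### Setting

Fix $\alpha>0$, $\gamma\ge0$ and $L>0$, and put $b=L^\gamma$. Let $\mathcal M_L$ be the Banach space of finite signed measures on $[0,L]$, with the total variation norm $\|\cdot\|$. Call a function $\varphi$ on $[0,\infty)$ *admissible* if it is $1$-Lipschitz and $|\varphi|\le1$. The bounded Lipschitz norm is
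$$\|\nu\|_{BL}=\sup\Big\{\int\varphi\,d\nu:\ \varphi\text{ admissible}\Big\}\le\|\nu\|.$$

Write $\lambda*\nu$ for multiplicative convolution, the image of $\lambda\otimes\nu$ under $(z,x)\mapsto zx$. Its unit is the Dirac mass $\delta$ at $1$. Put $B\nu=x^\gamma\nu$, with $x^0=1$.

The *kernel* is a nonnegative $\kappa\in\mathcal M_1$ with $\int z\,d\kappa(z)=1$. We put $N=\|\kappa\|$. The *initial datum* is a nonnegative $\mu_0\in\mathcal M_L$. The fragmentation equation is
$$\partial_t\mu_t=\alpha A\mu_t,\qquad A\nu=(\kappa-\delta)*B\nu .$$
As in [1], a *solution* is a narrowly continuous family of finite nonnegative measures on $[0,\infty)$ such that
$$\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\int_0^t\!\!\int\alpha x^\gamma\Big(\int\varphi(zx)\,d\kappa(z)-\varphi(x)\Big)d\mu_\tau(x)\,d\tau \tag{1}$$
for every $t\ge 0$ and every continuous $\varphi$ of at most linear growth.

### Previous work

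The best known results on recovering $\kappa$ from short-time data are due to Doumic, Escobedo and Tournus [1]; see also the survey [2]. We use the numbering of the arXiv version of [1]. Its main result has three parts.

1. There is a unique solution, and it is a power series in $t$ (Theorems 1–3).
2. For $\mu_0=\delta$, the measure $(\mu_t-e^{-\alpha t}\delta)/(\alpha t)$ is within $O(t)$ of $\kappa$, and this estimate is stable under noise (Theorems 4–6).
3. For regular data, the Mellin transform of $\kappa$ can be recovered from two nearby times (Theorems 7–8).

We know of no other proof of this chain of results.

Several ingredients used below are classical. Fragmentation on a bounded size interval has long been treated by operator exponentials in $L^1$; see [3, 4]. Adding a constant to a generator to exhibit positivity is the uniformization of Markov chains [5]. For $\mu_0=\delta$, the scalar series (10) below appears in Bertoin and Gnedin [6, §3.1]. The estimators, and the idea of confining the support with one test function, come from [1].

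### What is new

We write the product appearing in [6] as a convolution of measures, and use it to prove all three parts. It replaces the long steps of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Series | Decomposition of the fundamental solution, rescaling, superposition | A one-line induction |
| Positivity | Regularization of kernel and datum, Melzak's existence and uniqueness theory, two limits | $A+b$ is a positive operator |
| $BL$ stability | Differentiation of the fundamental solution in its scale | Termwise norm bounds |
| Mellin estimate | Propagation of $C^3$ regularity, then oscillatory expansions of the solution in two cases | Dominated convergence in a scalar series |

There are also three improvements. The noise term $q/t$ becomes $q$, with no restriction on $\gamma$ or on the support near $0$. The estimate for real moments is uniform in time and in the datum, and needs no regularity. The complex Mellin estimate holds far out in the whole right half-plane, under weaker regularity.

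## 2. Statements

Define measures in $\mathcal M_1$ by $\pi_0=\delta$ and
$$\pi_n=(\delta-\kappa)*(\delta-B\kappa)*\cdots*(\delta-B^{n-1}\kappa),\qquad a_n=\frac{(-1)^n}{n!}(\pi_n-\delta).$$
Thus $a_0=0$ and $a_1=\kappa$.

**Theorem A (direct problem).** *There is exactly one solution. It is $\mu_t=S_t\mu_0$, where for $\nu\in\mathcal M_L$*
$$S_t\nu=\sum_{n\ge0}\frac{(-\alpha t)^n}{n!}\,\pi_n*B^n\nu=e^{-\alpha tx^\gamma}\nu+\sum_{n\ge1}(\alpha t)^n\,a_n*B^n\nu. \tag{2}$$
*Both series converge absolutely in $\mathcal M_L$ for all $t$, and $\|S_t\nu\|\le e^{(N+1)\alpha bt}\|\nu\|$. The mass $\int x\,d\mu_t$ is constant.*

For $T>0$, put $C(T)=\alpha\sum_{n\ge2}(\alpha T)^{n-2}\|a_n\|$. This is the constant of [1, Theorem 5]. We shall see that $C(T)\le N(e^{(N+1)\alpha T}-1)/T$.

**Theorem B (short-time reconstruction).** *Let $0<t\le T$.*

**(a)** *For every initial datum,*
$$\Big\|\frac{\mu_t-e^{-\alpha tx^\gamma}\mu_0}{\alpha t}-\kappa*B\mu_0\Big\|\le C(bT)\,b^2\,\|\mu_0\|\,t .$$
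*In particular,*
$$\Big\|\frac{S_t\delta-e^{-\alpha t}\delta}{\alpha t}-\kappa\Big\|\le C(T)\,t. \tag{3}$$

**(b)** *Suppose that $\nu\in\mathcal M_L$ satisfies one of the following:*

- *(i) $\nu$ is supported in $[m,L]$, where either $m>0$, or $m=0$ and $\gamma\ge1$;*
- *(ii) $\nu=\mu_0-\delta$, where $\mu_0\ge0$ and $L\ge1$.*

*Then there is $\beta$, depending only on $\gamma$, $L$ and, in case (i), $m$, such that*
$$\|S_t\nu-\nu\|_{BL}\le\big(e^{(N+1)\alpha\beta t}-1\big)\|\nu\|_{BL}.$$

**(c)** *Suppose that $\|\mu_0-\delta\|_{BL}\le q$, and that the measurements $\tilde\mu_0,\tilde\mu_t$ satisfy $\|\tilde\mu_0-\mu_0\|_{BL}\le\varepsilon_0$ and $\|\tilde\mu_t-\mu_t\|_{BL}\le\varepsilon$. Then*
$$\Big\|\frac{\tilde\mu_t-e^{-\alpha t}\tilde\mu_0}{\alpha t}-\kappa\Big\|_{BL}\le C(T)\,t+C'q+\frac{\varepsilon_0+\varepsilon}{\alpha t},$$
*where $C'$ depends only on $\alpha,\gamma,L,N,T$.*

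For the last theorem, let $M\nu(s)=\int_{(0,\infty)}x^{s-1}d\nu(x)$ be the Mellin transform. Put $K=M\kappa$ and $U(t,\cdot)=M\mu_t$. For $t\ge0$ and $h>0$, the estimator of [1] is
$$K^{\rm est}(s)=\frac{M\big[\mu_{t+h}-e^{-\alpha hx^\gamma}\mu_t\big](s)}{\alpha h\,U(t,s+\gamma)}.$$
We measure its error with the function
$$E_h(k)=k\big(e^{\alpha bh(1+k)}-1\big),$$
which is $O(kh)$ when $k$ and $h$ stay bounded.

For an integer $p\ge1$, let $\mathcal E_p(L)$ be the set of $f\in C^{p-1}[0,L]$ such that $f^{(p-1)}$ is absolutely continuous and $f^{(j)}(L)=0$ for $0\le j\le p-2$. Thus $\mathcal E_1(L)$ consists of all absolutely continuous functions on $[0,L]$.

**Theorem C (Mellin reconstruction).**

**(a)** *If $\mu_0((0,L])>0$, then $|K^{\rm est}(s)-K(s)|\le E_h(N)$ for all real $s\ge1$, all $t\ge0$ and all $h>0$.*

**(b)** *Suppose that $\kappa$ has a density in $\mathcal E_r(1)$, and that $\mu_0$ has a density $u_0\in\mathcal E_p(L)$ with $u_0^{(p-1)}(L)\ne0$. Then there is $c>0$, and for each $T$ there is $V\ge1$, such that $K^{\rm est}(s)$ is defined and*
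$$|K^{\rm est}(s)-K(s)|\le3E_h\big(c|s|^{-r}\big)$$
*whenever $t\in[0,T]$, $h>0$, $\operatorname{Re}s>0$ and $|s|\ge V$. For bounded $h$, this is $O(h|s|^{-r})$.*

**(c)** *Suppose in (b) that $r\ge2$, and fix $t\ge0$ and $h_0>0$. For every $\sigma>0$ outside a countable set, the integral*
$$\kappa_\sigma^{\rm est}(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}K^{\rm est}(s)\,x^{-s}\,ds$$
*converges absolutely, and there is $C_\sigma$ such that*
$$\sup_{x>0}x^\sigma\,|\kappa(x)-\kappa^{\rm est}_\sigma(x)|\le C_\sigma h\qquad(0<h\le h_0).$$
*If $\gamma>0$, the exceptional set is finite, and $\kappa_\sigma^{\rm est}$ is independent of $\sigma$ on each interval of its complement.*

## 3. Proof of Theorem A

**The product formula.** For $\lambda\in\mathcal M_1$ and $\nu\in\mathcal M_L$ we have $\lambda*\nu\in\mathcal M_L$ and
$$\|\lambda*\nu\|\le\|\lambda\|\,\|\nu\|,\qquad\|B\lambda\|\le\|\lambda\|,\qquad\|B\nu\|\le b\|\nu\|. \tag{4}$$
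Hence $A$ is a bounded operator on $\mathcal M_L$, of norm at most $(N+1)b$. Define $S_t=e^{\alpha tA}$. This is a semigroup, and it satisfies the stated norm bound.

Since $(zx)^\gamma=z^\gamma x^\gamma$, we have $B(\lambda*\nu)=B\lambda*B\nu$. Also $B\delta=\delta$. Therefore
$$A(\pi_n*B^n\nu)=-(\delta-\kappa)*B\pi_n*B^{n+1}\nu=-\pi_{n+1}*B^{n+1}\nu,$$
and by induction
$$\boxed{A^n\nu=(-1)^n\,\pi_n*B^n\nu.} \tag{5}$$
This gives the first series in (2). Writing $\pi_n=\delta+(\pi_n-\delta)$ gives the second.

If $k_0,\dots,k_{n-1}$ lie in $\mathcal M_1$, or in $\mathbb C$, and have norm at most $k$, then expanding the product gives
$$\Big\|\prod_{j<n}(1-k_j)-1\Big\|\le(1+k)^n-1\le nk(1+k)^{n-1}. \tag{6}$$
In particular, for $n\ge1$,
$$\|\pi_n\|\le(N+1)^n,\qquad\|a_n\|\le\frac{N(N+1)^{n-1}}{(n-1)!}. \tag{7}$$
This proves absolute convergence of both series, and the bound on $C(T)$.

**Existence and positivity.** The function $\mu_t=S_t\mu_0$ is smooth with values in $\mathcal M_L$ and satisfies $\mu_t'=\alpha A\mu_t$. Integrating in time and testing against $\varphi$ gives (1). The choice $\varphi(x)=x$ gives conservation of mass.

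The operator $(A+b)\nu=\kappa*B\nu+(b-x^\gamma)\nu$ preserves nonnegative measures on $[0,L]$. Hence so does
$$S_t=e^{-\alpha bt}\sum_{n\ge0}\frac{(\alpha t)^n}{n!}(A+b)^n.$$

**Uniqueness.** Let $\mu_t$ be any solution, and take $\varphi(x)=(x-L)_+$. For $z\in[0,1]$ we have $\varphi(zx)\le z\varphi(x)$. Since $\int z\,d\kappa=1$, the integrand in (1) is nonpositive. Thus $\int\varphi\,d\mu_t\le0$, and $\mu_t\in\mathcal M_L$.

Now let $\nu_t$ be the difference of two solutions. By narrow continuity and positivity of the two solutions, $\|\nu_t\|\le D$ on $[0,T]$ for some $D$. When $|\varphi|\le1$, the integrand in (1) is bounded on $[0,L]$ by $\Lambda=(N+1)\alpha b$. Induction on $n$ using (1) therefore gives $\|\nu_t\|\le D(\Lambda t)^n/n!$ on $[0,T]$. Hence $\nu_t=0$. ∎

## 4. Proof of Theorem B

**(a)** By (2) and $a_1=\kappa$, the difference to be estimated is $\sum_{n\ge2}(\alpha t)^{n-1}a_n*B^n\mu_0$. By (4), its norm is at most
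$$\|\mu_0\|\sum_{n\ge2}(\alpha t)^{n-1}b^n\|a_n\|\le C(bT)\,b^2\,\|\mu_0\|\,t.$$
Taking $\mu_0=\delta$ and $L=1$ gives (3).

**(b)** We first find $\beta$ such that
$$\|B^n\nu\|_{BL}\le\beta^n\|\nu\|_{BL}\qquad(n\ge1). \tag{8}$$

In case (i), $x^\gamma$ has a finite Lipschitz constant $c_0$ on $[m,L]$. Put $\beta=b+c_0$. If $\varphi$ is admissible, then so is the function $x^\gamma\varphi(x)/\beta$ on $[m,L]$, extended by its endpoint values. Hence $\|B\nu\|_{BL}\le\beta\|\nu\|_{BL}$. Since $B\nu$ is again supported in $[m,L]$, iteration gives (8).

In case (ii), let $w(x)=\min(1,|x-1|)$. This function is admissible and vanishes at $1$, so $\int w\,d\mu_0=\int w\,d\nu\le\|\nu\|_{BL}$. Since $x^\gamma$ is bounded on $[0,L]$ and differentiable at $1$, there is $c_0$ with $|x^\gamma-1|\le c_0w(x)$ on $[0,L]$. As $b\ge1$, it follows that $|x^{n\gamma}-1|\le nb^{n-1}c_0w(x)$ there. Now $B^n\nu=\nu+(x^{n\gamma}-1)\mu_0$ and $\mu_0\ge0$, so
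$$\|B^n\nu\|_{BL}\le(1+nb^{n-1}c_0)\|\nu\|_{BL}.$$
This gives (8), again with $\beta=b+c_0$.

If $\varphi$ is admissible and $z\in[0,1]$, then $x\mapsto\varphi(zx)$ is admissible. Hence
$$\|\lambda*\nu\|_{BL}\le\|\lambda\|\,\|\nu\|_{BL}\qquad(\lambda\in\mathcal M_1,\ \nu\in\mathcal M_L). \tag{9}$$
By (7)–(9), the $n$th term of the first series in (2) has $BL$ norm at most $((N+1)\alpha\beta t)^n\|\nu\|_{BL}/n!$. Summing over $n\ge1$ proves (b).

**(c)** Enlarge $L$ if necessary so that $L\ge1$, and put $\nu=\mu_0-\delta$. Then
$$\mu_t-e^{-\alpha t}\mu_0=(S_t\delta-e^{-\alpha t}\delta)+(S_t\nu-\nu)+(1-e^{-\alpha t})\nu.$$
Divide by $\alpha t$. By (3), the first term is within $C(T)t$ of $\kappa$. By (b)(ii), the other two have total $BL$ norm at most $C'q$, where
$$C'=\frac{e^{(N+1)\alpha\beta T}-1}{\alpha T}+1.$$
Replacing $\mu_0,\mu_t$ by their measurements adds at most $(\varepsilon_0+\varepsilon)/(\alpha t)$. ∎

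## 5. Proof of Theorem C

### A common estimate

Let $\sigma=\operatorname{Re}s$ and $\|\nu\|_\sigma=\int_{(0,\infty)}x^{\sigma-1}d|\nu|$. Both $\|\kappa\|_\sigma$ and $\|\mu_0\|_\sigma$ are finite for $\sigma\ge1$. In (b) and (c) they are finite for every $\sigma>0$, because the densities are bounded.

The inequalities (4) also hold for $\|\cdot\|_\sigma$, so
$$\|\pi_n*B^n\nu\|_\sigma\le(1+\|\kappa\|_\sigma)^nb^n\|\nu\|_\sigma.$$
Hence $\|\mu_t\|_\sigma<\infty$, and we may take Mellin transforms in (2) term by term. The transform turns $*$ into multiplication and $B$ into the shift $s\mapsto s+\gamma$. With $P_n(s)=\prod_{j<n}(1-K(s+j\gamma))$, we obtain
$$U(t,s)=\sum_{n\ge0}\frac{(-\alpha t)^n}{n!}P_n(s)\,U(0,s+n\gamma). \tag{10}$$

Next apply the second series in (2) to $\mu_{t+h}=S_h\mu_t$. If $U(t,s+\gamma)\ne0$, the term $n=1$ contributes exactly $K(s)$ to $K^{\rm est}(s)$. Thus
$$K^{\rm est}(s)-K(s)=\frac1{\alpha h}\sum_{n\ge2}\frac{(-\alpha h)^n}{n!}\big(P_n(s)-1\big)\frac{U(t,s+n\gamma)}{U(t,s+\gamma)}.$$
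Suppose that $k$ and $\rho$ satisfy
$$|K(s+j\gamma)|\le k\quad(j\ge0),\qquad\Big|\frac{U(t,s+n\gamma)}{U(t,s+\gamma)}\Big|\le\rho\,b^{n-1}\quad(n\ge2). \tag{11}$$
Then (6) gives
$$|K^{\rm est}(s)-K(s)|\le\rho k\sum_{n\ge2}\frac{(\alpha bh(1+k))^{n-1}}{(n-1)!}=\rho\,E_h(k). \tag{12}$$
It remains to check (11).

### Part (a)

The measure $\mu_t$ is nonnegative and supported in $[0,L]$. It charges $(0,L]$ by conservation of mass. So $U(t,s+\gamma)>0$, and (11) holds with $k=N$ and $\rho=1$.

### Part (b)

We work in the half-plane $H=\{\operatorname{Re}s>0\}$, where $|s+j\gamma|$ is nondecreasing in $j\ge0$. All limits are taken as $|s|\to\infty$ within $H$.

For $f\in\mathcal E_p(1)$, integrating by parts $p$ times gives
$$s(s+1)\cdots(s+p-1)\,Mf(s)=(-1)^{p-1}\Big(f^{(p-1)}(1)-\int_0^1f^{(p)}(x)\,x^{s+p-1}dx\Big).$$
The last integral is bounded by $\|f^{(p)}\|_{L^1}$. It tends to $0$: this is clear when $f^{(p)}$ is a polynomial, and polynomials are dense in $L^1(0,1)$. Hence $s^pMf(s)$ is bounded on $H$ and tends to $(-1)^{p-1}f^{(p-1)}(1)$.

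Apply this first to $\kappa$, with $r$ in place of $p$. It gives $|K(s)|\le c|s|^{-r}$ on $H$. So the first condition in (11) holds with $k=c|s|^{-r}$.

Next put $G(t,s)=s^pL^{-s}U(t,s)$ and take $f(x)=u_0(Lx)$. We find that $G(0,\cdot)$ is bounded on $H$ and has a limit $g\ne0$. Equation (10) becomes
$$G(t,s)=\sum_{n\ge0}\frac{(-\alpha bt)^n}{n!}\Big[P_n(s)\Big(\frac{s}{s+n\gamma}\Big)^pG(0,s+n\gamma)\Big].$$
For each $n$, the bracket tends to $g$. For $|s|\ge1$, its modulus is at most $(1+c)^n\sup_H|G(0,\cdot)|$. By dominated convergence,
$$G(t,s)\longrightarrow g\,e^{-\alpha bt}\qquad\text{uniformly for }t\in[0,T].$$

Choose $V\ge1$ so that $|G(t,s)|$ lies between $\tfrac12|g|e^{-\alpha bt}$ and $\tfrac32|g|e^{-\alpha bt}$ whenever $t\in[0,T]$, $s\in H$ and $|s|\ge V$. This set of $s$ is invariant under $s\mapsto s+\gamma$. On it, therefore, $U(t,s+\gamma)\ne0$ and
$$\Big|\frac{U(t,s+n\gamma)}{U(t,s+\gamma)}\Big|=b^{n-1}\Big|\frac{s+\gamma}{s+n\gamma}\Big|^p\,\Big|\frac{G(t,s+n\gamma)}{G(t,s+\gamma)}\Big|\le3b^{n-1}.$$
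So (11) holds with $\rho=3$, and (12) proves (b).

### Part (c)

Take $V$ from (b) for some $T\ge t$. The function $s\mapsto U(t,s+\gamma)$ is holomorphic on $\operatorname{Re}s>-\gamma$ and is not identically zero. It therefore has countably many zeros. Fix $\sigma>0$ such that none lies on the line $\operatorname{Re}s=\sigma$.

On the compact part $|s|\le V$ of this line, $|U(t,s+\gamma)|$ has a positive lower bound, while $|U(t,s+n\gamma)|\le b^{n-1}U(t,\sigma+\gamma)$. Together with (b), this gives (11) on the whole line, with $k=c|s|^{-r}$ and some finite $\rho$. By (12), there is a constant $D$ such that
$$|K^{\rm est}(s)-K(s)|\le Dh\,|s|^{-r}\qquad(\operatorname{Re}s=\sigma,\ 0<h\le h_0).$$

Since $r\ge2$, both $K$ and $K^{\rm est}$ are integrable on the line. Also $\kappa(1)=0$, so the density $\kappa$, extended by zero, is continuous on $(0,\infty)$. Mellin inversion now gives
$$x^\sigma|\kappa(x)-\kappa_\sigma^{\rm est}(x)|\le\frac{Dh}{2\pi}\int_{\mathbb R}|\sigma+iv|^{-r}dv=C_\sigma h.$$

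Finally, let $\gamma>0$. All zeros in $H$ lie in $\{\operatorname{Re}s\ge0,\ |s|\le V\}$. This is a compact subset of the domain of holomorphy, so there are finitely many of them. In a zero-free vertical strip of $H$, the function $K^{\rm est}$ is holomorphic and is $O(|s|^{-2})$ at infinity. By Cauchy's theorem, $\kappa^{\rm est}_\sigma$ does not depend on $\sigma$ there. ∎

## 6. Correspondence with the statements of [1]

**Theorems 1–3 and Corollary 1** follow from Theorem A. Our coefficients $a_n$ are those of [1]. Indeed, (5) gives $A^n\delta=n!\,a_n+(-1)^n\delta$, and applying $A$ yields their defining recursion
$$a_0=0,\qquad(n+1)a_{n+1}=-x^\gamma a_n+\kappa*(x^\gamma a_n)+\frac{(-1)^n}{n!}\kappa.$$
Their rescaling and superposition formula,
$$\int\varphi\,d\mu_t=\iint\varphi(\ell x)\,d(S_{t\ell^\gamma}\delta)(x)\,d\mu_0(\ell),$$
is the first series in (2) tested against $\varphi$. Their assumption that $\kappa$ has no atom at $0$ or $1$ is not needed. The inclusion printed there as $\operatorname{supp}\mu_t\subset\operatorname{supp}\mu_0$ fails for $\mu_0=\delta$. What is proved, there and here, is $\operatorname{supp}\mu_t\subset[0,L]$.

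**Theorem 4** follows from Theorem B(b)(i), which also covers signed data. **Theorem 5** is (3), with the same constant.

**Corollaries 2 and 3** follow from Theorem B(a). For Corollary 2, take the Dirac mass at $\ell=L$ and divide by $\ell^\gamma$. For the convergence statement in Corollary 3, (8) and (9) give
$$\|\kappa*B\mu_0-\kappa\|_{BL}\le N\beta\,\|\mu_0-\delta\|_{BL}.$$
When $L>1$, the constant in these corollaries must be read as $C(bT)$, since their proof applies Theorem 5 at time $\ell^\gamma t$.

**Theorem 6** gives the bound $C_1t+(\varepsilon_0+\varepsilon+C_2q)/(\alpha t)$, assuming that $\gamma\ge1$ or that $\mu_0$ is supported away from $0$. Theorem B(c) implies it without either assumption, with $C_1=C(T)$ and $C_2=\alpha TC'$. Optimizing $t$ now gives an error $O(q+\sqrt{\varepsilon_0+\varepsilon})$ for small noise, instead of $O(\sqrt{q+\varepsilon_0+\varepsilon})$.

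**Theorem 7(i) and Corollary 4** follow from Theorem C(b) with $r=1$ and $r=2$ respectively. The hypothesis on the datum in [1] is that $u_0\in C^3[0,L]$, with either $u_0(L)>0$ or $u_0(L)=0>u_0'(L)$. These alternatives fall under $p=1$ and $p=2$. **Theorem 7(ii) and Corollary 5** follow from Theorem C(a), the latter with $s=3$.

**Theorem 8** follows from Theorem C(c). As in [1], choose the line $\operatorname{Re}s=\sigma$ just to the right of the left endpoint of the given interval of exponents, and use $x^{\sigma'}\le x^\sigma$ for $\sigma'\ge\sigma$ and $0<x\le1$. In both proofs the constant depends on the chosen line.

**Remark.** We do not use the auxiliary Lemma 2 of [1], which asserts that $C^3[0,L]$ regularity propagates. As stated, that assertion can fail at $x=0$. Take $\alpha=L=1$, $\gamma=\tfrac52$, $\kappa(z)=\tfrac52\sqrt z$ and $u_0=1$, a power-law model of the kind studied in [7]. The solution is
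$$u(t,x)=e^{-tx^{5/2}}\Big(1+\tfrac54\,t\sqrt x\,(1-x^2)\Big),$$
as one checks using $\int_x^1y\,u(t,y)\,dy=\tfrac12(1-x^2)e^{-tx^{5/2}}$. For $t>0$ it is not differentiable at $0$. Theorem C(b) covers this example, since its proof differentiates only $\kappa$ and $u_0$.
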